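\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Bopt}{B_{\mathrm{opt}}}
\newcommand{\Prox}{\mathrm{Prox}}

\title{Approximating the Minimum-Volume Bounding Box in Three Dimensions in $O(n+1/\eps^{1.474})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the minimum-volume bounding box of $n$ points in $\R^3$ within a factor $1+\eps$ in $O(n+1/\eps^{1.474})$ time. The best earlier bound was $O(n+1/\eps^3)$. The algorithm uses fast matrix multiplication. A much simpler algorithm, which does not, takes $O(n+\eps^{-3/2}\log^2(1/\eps))$ time. We also reduce triangle detection to the problem. Under the combinatorial Boolean matrix multiplication conjecture, it follows that no combinatorial algorithm brings the exponent of $1/\eps$ below $5/4$.
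\end{abstract}

\section{Introduction}

We study the time needed for the following task:
\begin{quote}
The input is a set $S$ of $n$ points in $\R^3$ and a number $0<\eps\le 1/2$. The output is an arbitrarily oriented box that contains $S$ and whose volume is at most $1+\eps$ times the smallest possible.
\end{quote}

Such boxes serve as bounding volumes in collision detection and rendering. In practice they are often computed by heuristics that have no guarantee; see~\cite{CGM11}.

O'Rourke~\cite{OR85} solved the problem exactly in $O(n^3)$ time. Barequet and Har-Peled~\cite{BH01} gave approximation algorithms with running times $O(n+1/\eps^{4.5})$ and $O(n\log n+n/\eps^3)$, and they record an improvement to $O(n\log n+1/\eps^3)$ due to Erickson. The $\eps$-kernels of Agarwal, Har-Peled and Varadarajan~\cite{AHV04}, constructed as by Chan~\cite{Cha06}, reduce the input to $O(1/\eps)$ points. Running O'Rourke's algorithm on these points gives $O(n+1/\eps^3)$, the best bound we know of. Faster kernel constructions~\cite{AFM17} do not improve it, because the exact algorithm dominates.

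We first replace the exact algorithm by one convex program for each rotation in a $\sqrt\eps$-net. This takes $O(n+\eps^{-3/2}\log^2(1/\eps))$ time (Theorem~\ref{thm:simple}). The exponent $3/2$ comes from the size of the net, but it is not optimal. Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm with running time
\[
O\bigl(n+1/\eps^{(39+\omega)/28+\alpha}\bigr)\qquad\text{for every fixed }\alpha>0,
\]
where $\omega$ is the exponent of matrix multiplication. The recent bound $\omega\le 9/4$~\cite{Ope26} makes this $O(n+1/\eps^{1.474})$. The older bound $\omega<2.372$~\cite{ADV25} already gives $O(n+1/\eps^{1.478})$.

One would most like time nearly linear in $n+1/\eps$, the input size plus the kernel size. We give evidence against this. One instance with $n=O(m^4)$ and $\eps=\Theta(m^{-4})$ can encode $m^2$ independent triangle-detection problems on $m$ vertices each (Theorem~\ref{thm:lower}). This yields a conditional lower bound of $5/4$ on the exponent for combinatorial algorithms. Our upper and lower bounds do not match.

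Several ingredients have earlier sources. Solving a convex program for each direction in a $\sqrt\eps$-net was used for the width problem by Duncan, Goodrich and Ramos~\cite{DGR97} and by Chan~\cite{Cha02}. Our convex programs are Moreau's proximal steps~\cite{Mor65}. Refining a coarse kernel piece by piece follows Arya, da Fonseca and Mount~\cite{AFM17}. Subcubic min-plus products for structured matrices appear in~\cite{BGSV19,VX20}. We use the method of Chi, Duan, Xie and Zhang~\cite{CDXZ22}, who count modulo a prime and subtract the false positives, and we choose the modulus deterministically as in~\cite{FKP24,JPSX26}. (We do not need the new subcubic algorithm for general min-plus products~\cite{AV26}.) The quadratic penalty in the lower bound is in the spirit of Behrend's construction~\cite{Beh46}.

Section~\ref{sec:not} fixes notation and lists the known results we use. Sections~\ref{sec:simple} and~\ref{sec:fast} contain the two algorithms, and Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:concl} lists open problems.

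\section{Notations and Definitions}\label{sec:not}

The standard basis of $\R^3$ is $e_1,e_2,e_3$, and $|\cdot|$ is the Euclidean norm. The \emph{width function} of $S$ is $h_S(u)=\max_{p,q\in S}u\cdot(p-q)$. For an orthogonal matrix $R$, the smallest box that contains $S$ and has edges parallel to the columns of $R$ has volume $\prod_i h_S(Re_i)$. We write $\Bopt(S)$ for a bounding box of minimum volume. We assume that $S$ is not planar, since otherwise a box of volume zero is found in linear time.

A subset $S'\subseteq S$ is an \emph{$\eps$-kernel} if $h_{S'}\ge(1-\eps)h_S$. This property is invariant under affine maps. It implies that $\max_{p\in S}u\cdot p-\max_{p\in S'}u\cdot p\le\eps h_S(u)$ for all $u$.

We use the real RAM with floor, square root and logarithm. The notation $\Ot$ hides powers of $\log(1/\eps)$. Constants never depend on $S$ or $\eps$. We may assume that $\eps$ is smaller than any given constant, and it suffices to reach the ratio $1+O(\eps)$.

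A function $G:\R^d\to\R$ is \emph{regular} if, on every fixed cube, it is $O(1)$-Lipschitz and $G(w)+\Lambda|w|^2$ is convex for some $\Lambda=O(1)$. To \emph{evaluate} $G$ at $w$ is to compute $G(w)$ and a subgradient of this convex function at $w$.

We use the following known results.
\begin{itemize}
\item[(F1)] In $O(n)$ time one can find a box $B^*\supseteq S$ such that the convex hull of $S$ contains a translate of $\frac1{107}B^*$ \cite[Lemma~3.6]{BH01}.
\item[(F2)] An $\eps$-kernel of size $O(1/\eps)$ of $n$ points in $\R^3$ can be computed in $O(n+1/\eps^{3/2})$ time~\cite{Cha06}.
\item[(F3)] After $O(k\log k)$ preprocessing of $k$ points in $\R^3$, an extreme point in a query direction can be found in $O(\log k)$ time~\cite{DK90}.
\item[(F4)] The ellipsoid method minimizes an $O(1)$-Lipschitz convex function over a fixed cube in $\R^3$, up to an additive error $\eta$, with $O(\log(1/\eta))$ evaluations and arithmetic operations~\cite{Nes04}.
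\item[(F5)] For every convex body $E\subset\R^3$ there are a point $z$ and an origin-centered ellipsoid $\E$ such that $z+\E\subseteq E\subseteq z+3\E$~\cite{Joh48}.
\end{itemize}

\section{A Simple Approximation Algorithm}\label{sec:simple}

We begin by replacing $S$ with an $\eps$-kernel of size $O(1/\eps)$, which we preprocess by (F3). Once good directions for the kernel are known, we compute the bounding box of the original points in these directions in $O(n)$ time. This loses a factor of at most $(1-\eps)^{-3}$. From now on $S$ denotes the kernel.

\subsection{Parametrizing the Boxes}

If $S$ is long and thin, a tiny rotation can change the volume greatly. We therefore use coordinates adapted to $S$.

Take the axes parallel to the edges of the box $B^*$ of (F1), whose lengths are $a_1\le a_2\le a_3$. Put $A=\mathrm{diag}(a_1,a_2,a_3)$ and $N(v)=h_S(A^{-1}v)$. Then
\begin{equation}\label{eq:round}
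|v|/107\le N(v)\le\sqrt3\,|v|.
\end{equation}
If $R$ is orthogonal and $V=ARA^{-1}$, then $h_S(Re_i)=a_iN(Ve_i)$. So the box in the directions of $R$ has volume $a_1a_2a_3\prod_iN(Ve_i)$.

Let $t_{ij}=a_i/a_j$, which is at most $1$ for $i<j$. For $w\in\R^3$ define
\[
Y(w)=\begin{pmatrix}0&-t_{12}^2w_3&-t_{13}^2w_2\\ w_3&0&-t_{23}^2w_1\\ w_2&w_1&0\end{pmatrix},
\qquad V(w)=(I+Y(w))(I-Y(w))^{-1}.
\]
The matrices $Y(w)$ are exactly those $Y$ for which $A^{-1}YA$ is skew-symmetric. Hence $\det(I\pm Y(w))\ge1$, and $R(w)=A^{-1}V(w)A$ is a rotation, being the Cayley transform of a skew-symmetric matrix. Set
\[
F_i(w)=\log N(V(w)e_i),\qquad F=F_1+F_2+F_3 .
\]
The box in the directions of $R(w)$ has volume $a_1a_2a_3\,e^{F(w)}$.

\begin{lemma}\label{lem:param}
\begin{itemize}
\item[(a)] There is an absolute constant $C_0$ such that $R(w^*)$ gives an optimal box for some $w^*\in[-C_0,C_0]^3$.
\item[(b)] Each $F_i$ is regular and can be evaluated in $O(\log(1/\eps))$ time.
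\item[(c)] There are explicit vector fields $Z_1,Z_2,Z_3$, whose entries are quadratic polynomials with bounded coefficients, such that $F_i$ is constant along the integral curves of $Z_i$. The matrix $Z(w)$ with columns $Z_i(w)$ and its inverse are bounded on every fixed cube.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $R$ give an optimal box. Some term in the expansion of $\det R$ has absolute value at least $1/6$. So we can permute the columns to get $|R_{ii}|\ge1/6$ for all $i$. The matrix $V=ARA^{-1}$ has the same diagonal, and thus $N(Ve_i)\ge1/642$. Comparison with $B^*$ gives $\prod_iN(Ve_i)\le1$. Hence each factor is $O(1)$, and $V$ is bounded by~\eqref{eq:round}.

The average of $\det(I+VD)$ over the eight diagonal sign matrices $D$ is $1$. After changing the signs of some columns of $R$, we may therefore assume that $\det(I+V)\ge1$. Then $Y=(V-I)(V+I)^{-1}$ is bounded by Cramer's rule, and $A^{-1}YA=(R-I)(R+I)^{-1}$ is skew-symmetric. So $Y=Y(w^*)$ for a bounded $w^*$, and $V(w^*)=V$.

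(b) The entries of $V(w)$ are ratios of polynomials with bounded coefficients, and the denominator is at least $1$. On a fixed cube, $V$ and its first two derivatives are therefore bounded. So is $V(w)^{-1}=V(-w)$, and hence $N(V(w)e_i)\ge c_0$ for a constant $c_0>0$. Let $\psi$ be an increasing $C^2$ function on $\R$ that equals $\log$ on $[c_0,\infty)$. Then
\[
F_i(w)=\max_{b\in A^{-1}(S-S)}\psi\bigl(b\cdot V(w)e_i\bigr).
\]
This is a maximum of functions with uniformly bounded first and second derivatives, so it is regular. Two extreme-point queries find a maximizing $b$, and the corresponding function supplies the subgradient.

(c) Write $Y=Y(w)$. If $X$ and $X'$ are skew-symmetric, so is $(I+X)X'(I-X)$. We can thus define $Z(w)$ by
\[
Y(Z(w)\xi)=(I+Y)\,Y(\xi)\,(I-Y)\qquad(\xi\in\R^3).
\]
The claimed bounds hold because $\|Y(\xi)\|=\Theta(|\xi|)$ and the matrices $I\pm Y$ have bounded inverses. Since $V=2(I-Y)^{-1}-I$, the derivative of $V$ in the direction $Z_i(w)$ is $2V\,Y(e_i)$. Its $i$th column is zero, because $Y(e_i)e_i=0$.
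\end{proof}

\subsection{Computing an Approximating Box}

Let $F^*=F(w^*)$, the minimum of $F$ over $\R^3$. It remains to find $w$ with $F(w)\le F^*+O(\eps)$. Let $\C=[-C_0-2,C_0+2]^3$, and fix a constant $\Lambda\ge1$ such that $F+\Lambda|w|^2$ is convex on $\C$. For $c\in\C$ the function
\[
\Psi_c(w)=F(w)+\Lambda|w-c|^2
\]
is convex on $\C$. Let $\Prox(c)$ be a point of $\C$ that minimizes $\Psi_c$ up to $\eps/4$. By (F4) it can be found in $O(\log^2(1/\eps))$ time. Comparing it with $w^*$ gives
\begin{equation}\label{eq:prox}
F(\Prox(c))\le\Psi_c(\Prox(c))\le F^*+\Lambda|c-w^*|^2+\eps/4 .
\end{equation}

The algorithm computes a kernel by (F2), calls $\Prox$ at the $O(\eps^{-3/2})$ points of $\sqrt\eps\,\Z^3\cap\C$, and keeps the result with the smallest value of $F$. One of these grid points is within $\sqrt\eps$ of $w^*$, so~\eqref{eq:prox} proves the following.

\begin{theorem}\label{thm:simple}
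For $n$ points in $\R^3$ and $0<\eps\le1/2$, a bounding box of volume at most $1+\eps$ times the minimum can be computed deterministically in $O(n+\eps^{-3/2}\log^2(1/\eps))$ time. \qed
\end{theorem}

\section{A Faster Algorithm}\label{sec:fast}

The set of nearly optimal parameters around $w^*$ is either thin or thick. If it is thin, $\Prox$ reaches it from a large set of centers, and a sparse grid of centers suffices. If it is thick, it contains a point of a moderately fine grid. We search that grid by matrix multiplication, using the fact that each $F_i$ locally depends on only two variables.

\subsection{Affine Approximations and a Faster Kernel}

A regular function may have sharp creases, but it is close to affine on an average small cube.

\begin{lemma}\label{lem:affine}
Fix $d\in\{2,3\}$, a cube $\C_0\subset\R^d$ and an integer $K\ge1$. Let $G$ be regular and let $0<s\le1$. For each $c\in s\Z^d\cap\C_0$, using $O(1)$ evaluations, one can compute an affine function $\ell_c$ with bounded gradient and a number $k_c\ge1$ such that, on $c+[-Ks,Ks]^d$,
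\[
|G-\ell_c|\le k_cs^2\qquad\text{and}\qquad G-\ell_c\text{ is $O(k_cs)$-Lipschitz.}
\]
Moreover, $k_c=O(1/s)$ and $\sum_ck_c=O(s^{-d})$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is convex. Let $\ell_c$ support $G$ at $c$, put $a=2dKs$, and let
\[
r_c=\sum_{j=1}^d\bigl(G(c+ae_j)+G(c-ae_j)-2G(c)\bigr)=O(s).
\]
The convex function $G-\ell_c$ is nonnegative, and its values at the points $c\pm ae_j$ sum to $r_c$. So it is at most $r_c$ on their convex hull, which contains $c+[-2Ks,2Ks]^d$. By convexity it is $O(r_c/s)$-Lipschitz on $c+[-Ks,Ks]^d$.

Along an arithmetic progression with step $ae_j$, the $j$th summands telescope to $O(s)$. The grid splits into $O(s^{1-d})$ such progressions, so $\sum_cr_c=O(s^{2-d})$. Take $k_c=1+r_c/s^2$.

In general, apply this argument to $G+\Lambda|w|^2$, subtract from $\ell_c$ the tangent of $\Lambda|w|^2$ at $c$, and increase $k_c$ by a constant.
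\end{proof}

The time bound of (F2) is now too large, so we improve it.

\begin{lemma}\label{lem:kernel}
An $\eps$-kernel of size $O(1/\eps)$ of $n$ points in $\R^3$ can be computed in $O(n+1/\eps^{11/8})$ time.
\end{lemma}

\begin{proof}
In this proof $S$ is the original set. Map $B^*$ affinely to $[-1,1]^3$. It then suffices to preserve $\max_{p\in S}v\cdot p$ up to $\eps$ for all $v$ with $\|v\|_\infty=1$, and to rescale $\eps$. We treat the directions $v=(a,-1)$ with $a\in[-1,1]^2$; the other five families are symmetric. Write points as $(x,z)\in\R^2\times\R$, and define
\[
H(a)=\max_{(x,z)\in S}(a\cdot x-z),\qquad u(x)=\max_{a\in[-1,1]^2}(a\cdot x-H(a)).
\]
The function $u$ is convex and $\sqrt2$-Lipschitz, and $u(x)\le z$ for all $(x,z)\in S$. If $(x,z)$ attains $H(a)$, then $a\cdot x-H(a)=z\ge u(x)$, so $a$ is a subgradient of $u$ at $x$.

Let $s=\eps^{1/4}$. Compute an $s^2$-kernel by (F2), and define $\tilde u$ from it as $u$ was defined from $S$. Then $|\tilde u-u|=O(s^2)$. An evaluation of $\tilde u$ is a linear program in three variables and takes $O(s^{-2})$ time~\cite{Meg84}. Apply Lemma~\ref{lem:affine} to $\tilde u$ with $K=2$. All this takes $O(n+s^{-4})=O(n+1/\eps)$ time.

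Let $Q_c$ be the square of side $s$ centered at the grid point $c$, and let $a_c$ be the gradient of $\ell_c$. We have $|u-\ell_c|=O(k_cs^2)$ within distance $s$ of $Q_c$. Hence every subgradient $a$ of $u$ at a point of $Q_c$ satisfies $|a-a_c|\le\beta_c$, where $\beta_c=Ck_cs$ for a constant $C$. Note that $\beta_c=O(1)$ and $\sum_c\beta_c=O(1/s)$.

Distribute the points of $S$ among the squares according to $x$. The points over $Q_c$ matter only for directions $(a,-1)$ with $|a-a_c|\le\beta_c$. Put $z'=z-a_c\cdot x$, so that $a\cdot x-z=(a-a_c)\cdot x-z'$. For these directions the first term varies by at most $2\beta_cs$ over $Q_c$. We may therefore discard every point over $Q_c$ whose $z'$ exceeds the smallest $z'$ there by more than $2\beta_cs$. The remaining points have width at most $4\beta_cs$ in these directions.

Replace them by a kernel with parameter $\min\{1/2,\eps/(4\beta_cs)\}$, using (F2). The error is at most $\eps$. The total size is $\sum_cO(1+\beta_cs/\eps)=O(1/\eps)$, and the total time is
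\[
O(n)+\sum_cO\bigl(1+(\beta_cs/\eps)^{3/2}\bigr)=O\bigl(n+s^{-2}+s^{1/2}\eps^{-3/2}\bigr)=O(n+\eps^{-11/8}).\qedhere
\]
\end{proof}

\subsection{The Thin Case}

Fix constants $\omega<\tau<3$ and $0<\gamma<1/20$. Assume that $1/\eps$ is a power of $64$. Let $\mu$ be a power of two, and let
\[
\mu=\Theta\bigl(\eps^{-(3-\tau)/84}\bigr),\qquad \rho=\eps^{1/2},\qquad\lambda=\mu\rho,\qquad\delta=\eps^{1/3}.
\]
Note that $\mu=O(\eps^{-1/84})$. Our goal is the running time $\Ot(\eps^{-\gamma}\lambda^{-3})$.

Consider the convex set
\[
E=\{w\in\C:\ \Psi_{w^*}(w)\le F^*+\eps\}.
\]
It has $w^*$ in its interior, it lies within distance $\rho$ of $w^*$, and $F\le F^*+\eps$ on it. Let $\E$ be its ellipsoid from (F5), with semiaxes $\alpha_1,\alpha_2,\alpha_3\le\rho$. We call $E$ \emph{thin} if $\alpha_1\alpha_2\alpha_3<(\rho/\mu)^3$, and \emph{thick} otherwise. The algorithm does not know $E$, so it runs the procedures for both cases.

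\begin{lemma}\label{lem:hit}
For every ellipsoid whose semiaxes are at most $r$ and have product $v$, there are $t_1,t_2,t_3\in(0,r]$ with product $v$ such that the ellipsoid meets every grid $\sigma_1\Z\times\sigma_2\Z\times\sigma_3\Z$ with $0<\sigma_i\le t_i$.
\end{lemma}

\begin{proof}
By the Cholesky factorization, the ellipsoid is $\{z+Mx:|x|\le1\}$ for a lower triangular matrix $M$ with positive diagonal. Let $t_i=M_{ii}$. Choose $x_1,x_2,x_3\in[-1/2,1/2]$ in this order, so that the $i$th coordinate of $z+Mx$ is a multiple of $\sigma_i$.
\end{proof}

\begin{lemma}\label{lem:thin}
With $\Ot(\lambda^{-3})$ calls to $\Prox$ one can find a point $w_0$ with $F(w_0)\le F^*+O(\lambda^2)$. If $E$ is thin, then $F(w_0)\le F^*+\eps$.
\end{lemma}

\begin{proof}
Let $c_1=(48\Lambda)^{-3}$. For each triple of powers of two $\sigma_1,\sigma_2,\sigma_3\le1$ with product at least $c_1\lambda^3$, call $\Prox$ at all points of $\C$ on the grid with these steps. There are $O(\log^3(1/\eps))$ triples, with $O(\lambda^{-3})$ points each. Let $w_0$ be the best result. The triple $(\lambda,\lambda,\lambda)$ and~\eqref{eq:prox} give the first claim.

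Suppose that $E$ is thin. Let $\D$ be the origin-centered ellipsoid with the same axis directions as $\E$ and with semiaxes $\min\{1,\eps/(24\Lambda\alpha_i)\}$. Each semiaxis is at least $\rho/(24\Lambda)$. Their product is at least $8c_1\lambda^3$. This follows from thinness if no semiaxis equals $1$, and from $\rho^2\ge\lambda^3$ otherwise. By Lemma~\ref{lem:hit}, one of our centers has the form $c=w^*+p$ with $p\in\D$.

Since $E-w^*\subseteq6\E$, we have $p\cdot(w-w^*)\le\eps/(4\Lambda)$ for all $w\in E$. On the boundary of $E$, therefore,
\[
\Psi_c(w)-\Psi_c(w^*)=\Psi_{w^*}(w)-F^*-2\Lambda\,p\cdot(w-w^*)\ge\eps/2 .
\]
By convexity the same bound holds on $\C\setminus E$. Hence $\Prox(c)\in E$.
\end{proof}

\subsection{Separating the Variables}

Cover $[-C_0,C_0]^3$ by \emph{cells}, which are cubes of side $\delta$ centered at points $c\in\delta\Z^3$. Apply Lemma~\ref{lem:affine} at scale $\delta$ to each $F_i$, with $K$ a large constant. Let $k_c$ be the sum of the three numbers obtained at $c$.

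A cell is \emph{rough} if $k_c>\mu^3$. There are $O(\delta^{-3}\mu^{-3})$ rough cells. We split them into cubes of side $\rho$ and call $\Prox$ at the centers. This takes $O(\lambda^{-3})$ calls, and by~\eqref{eq:prox} it solves the problem if $w^*$ lies in a rough cell.

Split every other cell into cubes of side $s=s_c$, the largest power of two not exceeding $\delta/\sqrt{k_c}$. Note that $s\ge\delta/(2\mu^{3/2})\ge\lambda$. With each such cube, centered at $b$, associate the \emph{block}
\[
\{\,b+Z(b)\xi:\ \xi\in[-C_1s,C_1s)^3\,\}.
\]
The integer constant $C_1$ is chosen so that the block contains the cube of side $3s$ centered at $b$. Thus, unless $w^*$ lies in a rough cell, some block contains $E$.

\begin{lemma}\label{lem:flat}
In each block there are functions $\phi_1,\phi_2,\phi_3$, computable in $O(\log(1/\eps))$ time per value, such that
\[
F(b+Z(b)\xi)=\phi_1(\xi_2,\xi_3)+\phi_2(\xi_1,\xi_3)+\phi_3(\xi_1,\xi_2)+O(\eps).
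\]
\end{lemma}

\begin{proof}
Let $w=b+Z(b)\xi$ and $w^{(i)}=w-\xi_iZ_i(b)$. The point $w^{(i)}$ does not depend on $\xi_i$. Follow the vector field $Z_i$ from $w$ for time $-\xi_i$, arriving at $p_i$. Taylor expansion gives $p_i=w^{(i)}+P_i(\xi)+O(s^3)$, where
\[
P_i(\xi)=-\xi_i\,DZ_i(b)Z(b)\xi+\tfrac12\xi_i^2\,DZ_i(b)Z_i(b)=O(s^2)
\]
and $DZ_i$ is the Jacobian of $Z_i$.

Both $p_i$ and $w^{(i)}$ are within $O(\delta)$ of $c$. There, by Lemma~\ref{lem:affine}, $F_i$ is an affine function with a known bounded gradient $g_i$ plus an $O(k_c\delta)$-Lipschitz function. By Lemma~\ref{lem:param}(c),
\[
F_i(w)=F_i(p_i)=F_i(w^{(i)})+g_i\cdot P_i(\xi)+O(k_c\delta s^2+s^3).
\]
The error is $O(\delta^3)=O(\eps)$. Each monomial of the quadratic form $\sum_ig_i\cdot P_i(\xi)$ omits some variable $\xi_j$. Let $\phi_j$ be $F_j(w^{(j)})$ plus the monomials assigned to $j$ in this way.
\end{proof}

A \emph{type} is a triple $\nu_1,\nu_2,\nu_3\ge1$ of powers of two with $\nu_1\nu_2\nu_3\le C_2\mu^3$, where $C_2$ is a large constant. There are $O(\log^3(1/\eps))$ types. The \emph{grid points} of a given type in a block are the points with $\xi_i\in(\rho/\nu_i)\Z$ for all $i$.

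Suppose that $E$ is thick and lies in a block. In the coordinates $\xi$, it contains an ellipsoid whose semiaxes are $O(\rho)$ and have product $\Omega(\rho^3/\mu^3)$. Apply Lemma~\ref{lem:hit}, and take the smallest power of two $\nu_i\ge1$ with $\rho/\nu_i\le t_i$. Then $\rho/\nu_i=\Omega(t_i)$, so these numbers form a type. Hence \emph{$E$ contains a grid point of some type}.

\subsection{Searching the Grids}

Fix a type, and put $f=(F-F(w_0))/\eps$. In each block, subtract $F(w_0)$ from $\phi_1$ and round the values $\phi_i/\eps$ to integers. This gives three integer matrices whose sum
\[
T(\xi)=T_1(\xi_2,\xi_3)+T_2(\xi_1,\xi_3)+T_3(\xi_1,\xi_2)
\]
is within $O(1)$ of $f$ at every grid point. By Lemma~\ref{lem:thin} we have $f\ge-O(\mu^2)$ everywhere. Also, $f\le1$ on $E$. So we can fix an integer $W=\Theta(\mu^2)$ such that $f\ge-W$ everywhere, $T\ge-W$ at all grid points, and $T\le W$ at the grid points in $E$.

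\begin{lemma}\label{lem:count}
In $\Ot(\eps^{-\gamma}\lambda^{-3})$ total time one can compute, for every block and every integer $t\in[-W,W]$, the number of grid points of the block with $T=t$.
\end{lemma}

\begin{proof}
We count modulo an integer $q$ with $\mu^8\le q\le2\eps^{-\gamma}\mu^8$, chosen below. Since $q>2W$, the values $t\in[-W,W]$ have distinct residues. Call a grid point \emph{false} if $T\notin[-W,W]$ but $T$ is congruent modulo $q$ to some $t\in[-W,W]$. We will list the false points and subtract them.

\medskip\noindent\emph{Counting modulo $q$.}
Replace each matrix entry $a$ by the monomial $X^{a\bmod q}$ in $\Z[X]/(X^q-1)$. With the three matrices suitably transposed, the coefficient of $X^{t\bmod q}$ in the trace of their product is the number of grid points with $T\equiv t$.

Let $L=s_c/\rho$. The variable $\xi_i$ takes $O(\nu_iL)$ values, so the product splits into $O(\mu^3)$ products of $L\times L$ matrices. With fast polynomial multiplication these take $\Ot(\mu^3qL^\tau)$ time, which also covers filling in the matrices. A cell has $(\delta/s_c)^3$ blocks, and
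\[
L^{\tau-3}=O\bigl((\eps^{1/6}\sqrt{k_c})^{3-\tau}\bigr)=O(k_c\,\mu^{-14}).
\]
The total time is therefore
\[
\Ot\Bigl(\sum_c\mu^3q\,(\delta/\rho)^3\,k_c\,\mu^{-14}\Bigr)=\Ot(q\mu^{-11}\rho^{-3})=\Ot(\eps^{-\gamma}\lambda^{-3}).
\]

\medskip\noindent\emph{Subblocks.}
Partition each block into \emph{subblocks}, which are half-open cubes of side $\lambda$ in the coordinates $\xi$. There are $O(\lambda^{-3})$ subblocks in all. Each has $O(\mu^6)$ grid points, which we index by the integer vectors $j$ with $0\le j_i<\nu_i\mu$. Let $m=\mu\max_i\nu_i=O(\mu^4)$.

Apply Lemma~\ref{lem:affine} to $F$ at scale $\lambda$, with $K$ a large constant. Assign each subblock $Q$ to the point of $\lambda\Z^3$ nearest its center. A ball of radius $\lambda$ meets $O(1)$ blocks, and the subblock centers within one block are $\Omega(\lambda)$ apart. So each point of $\lambda\Z^3$ is used $O(1)$ times. We obtain affine functions $\ell_Q$ and integers $W_Q\ge W$ such that
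\begin{equation}\label{eq:sumW}
\sum_QW_Q=O(\mu^2\lambda^{-3}),
\end{equation}
and such that $|f-\ell_Q|\le W_Q$ on the threefold enlargement $3Q$ of $Q$ about its center. Rounding the coefficients of $\ell_Q$ gives a function
\[
t_Q(j)=a_Q+\lfloor g_Q\cdot j/m\rfloor,\qquad a_Q\in\Z,\quad g_Q\in\Z^3,
\]
that is within $5$ of $\ell_Q$ at the grid points of $Q$. After increasing $W_Q$ by a constant, we also have $|T-\ell_Q|\le W_Q$ and $|T-t_Q|\le W_Q$ at these points.

Call $Q$ \emph{high} if $\ell_Q>4W_Q$ throughout $Q$, and \emph{low} otherwise.

\medskip\noindent\emph{Low subblocks.}
Let $p\in Q$ satisfy $\ell_Q(p)\le4W_Q$. On $3Q$ we have $\ell_Q\ge f-W_Q\ge-2W_Q$. For any $x\in Q$ the point $2p-x$ lies in $3Q$, so
\[
\ell_Q(x)=2\ell_Q(p)-\ell_Q(2p-x)\le10W_Q .
\]
Thus $-W\le T\le11W_Q$ on $Q$, and $Q$ has no false point unless $12W_Q\ge q$. We scan all grid points of the low subblocks with $12W_Q\ge q$. By~\eqref{eq:sumW} this takes $O(\mu^6\cdot\mu^2\lambda^{-3}/q)=O(\lambda^{-3})$ time.

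\medskip\noindent\emph{High subblocks.}
Here $T>3W_Q$, and so $t_Q>2W_Q$. For a positive integer $r$, let $M(r)$ be the number of triples $(Q,j,e)$ such that $Q$ is high, $j$ indexes a grid point of $Q$, $e$ is an integer with $|e|\le2W_Q$, and $r$ divides $t_Q(j)+e$. Every false point in a high subblock occurs in a triple counted by $M(q)$. The integers $t_Q(j)+e$ are positive and of size $O(1/\eps)$. By~\eqref{eq:sumW}, $M(1)=O(\mu^8\lambda^{-3})$.

For $r\le2\eps^{-\gamma}\mu^8$ we can compute $M(r)$ by table lookup. The residues of $\lfloor g\cdot j/m\rfloor$ modulo $r$ depend only on $g$ modulo $mr$. For each of the $(mr)^3$ possibilities, sort the indices $j$ into $r$ buckets by this residue, and store the prefix sums of the bucket sizes. This takes $O((mr)^3(r+\mu^6))=O(\eps^{-4\gamma}\mu^{44})=O(1/\eps)$ time.

The triples of one subblock correspond to $4W_Q+1$ cyclically consecutive buckets, taken with multiplicity. So they can be counted in $O(1)$ time, and their indices $j$ can be listed, each once, in $O(1)$ time per index. Hence $M(r)$ can be computed in $O(\lambda^{-3})$ time. Likewise, all false points in high subblocks can be found in $O(\lambda^{-3}+M(q))$ time, by computing $T$ at each listed point.

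\medskip\noindent\emph{Choosing $q$.}
Let $y=\eps^{-\gamma}$. There are $\Omega(y/\log y)$ primes in $[y,2y]$, and each integer $t_Q(j)+e$ is divisible by $O(1)$ of them. Start with $q=1$. While $q<\mu^8$, multiply $q$ by the unused prime $p\in[y,2y]$ that minimizes $M(qp)$. By averaging, $M(qp)=O(M(q)\log(1/\eps)/p)$.

The loop ends after $O(1)$ rounds with $\mu^8\le q\le2y\mu^8$ and $M(q)=\Ot(M(1)/q)=\Ot(\lambda^{-3})$. It takes $O(y\lambda^{-3})$ time. Subtracting the false points from the counts modulo $q$ completes the proof.
\end{proof}

The whole algorithm is as follows.
\begin{enumerate}
\item Compute a kernel by Lemma~\ref{lem:kernel}, and set up the function $F$.
\item Compute $w_0$ by Lemma~\ref{lem:thin}.
\item Call $\Prox$ on a grid of step $\rho$ inside the rough cells.
\item For each type, apply Lemma~\ref{lem:count}. Take the smallest $t$ that has a positive count in some block, if there is one. Scan that block, in $\Ot(\mu^3\eps^{-1/2})$ time, for a grid point with $T=t$.
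\item Among all points found, take the point $w$ with the smallest $F(w)$. Output the bounding box of the input in the directions of $R(w)$.
\end{enumerate}

Step~2 finds a value $F^*+O(\eps)$ if $E$ is thin, and Step~3 does so if $w^*$ lies in a rough cell. In the remaining case, $E$ contains a grid point of some type, and $T\in[-W,W]$ at that point. Step~4 then finds a point whose value of $T$ is no larger. Since $|T-f|=O(1)$, that point has $F\le F^*+O(\eps)$.

The total time is $O(n+\eps^{-11/8})+\Ot(\eps^{-\gamma}\lambda^{-3})$, where $\lambda^{-3}=\Theta(\eps^{-(39+\tau)/28})$. Taking $\tau$ close to $\omega$ and $\gamma$ small gives the main theorem.

\begin{theorem}\label{thm:main}
Fix $\alpha>0$. For a set $S$ of $n$ points in $\R^3$ and $0<\eps\le1/2$, a bounding box $B$ with $\Vol(B)\le(1+\eps)\Vol(\Bopt(S))$ can be computed deterministically in
\[
O\bigl(n+1/\eps^{(39+\omega)/28+\alpha}\bigr)
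\]
time. With $\omega\le9/4$, this is $O(n+1/\eps^{1.474})$. \qed
\end{theorem}

\section{A Conditional Lower Bound}\label{sec:lower}

We are given $m^2$ graphs $G_{a,b}$, for $1\le a,b\le m$, each on $m$ vertices. We build a nearly spherical point set in which every graph has its own small range of orientations. A triangle in any of the graphs will produce a slightly smaller box.

Symbols in this section are independent of those in Section~\ref{sec:fast}. Let $\nu>0$ be a sufficiently small constant, and let $\delta=\nu/m$. Fix a piecewise polynomial $C^2$ function $\chi:\R\to[0,1]$ that is $1$ on $[-1,1]$ and $0$ outside $(-2,2)$. For a unit vector $u$, write $s(u)=(u\cdot e_3)^2$. Every orthonormal frame satisfies $s(u_1)+s(u_2)+s(u_3)=1$.

We first construct a penalty that keeps the graphs apart. For $1\le a\le m$, let
\[
s_{1,a}=0.1+10a\delta,\qquad s_{2,a}=0.3+10a\delta,\qquad s_{3,a}=0.6-20a\delta,
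\]
and let $J_{i,a}=(s_{i,a}-2\delta,\,s_{i,a}+2\delta)$. These intervals are disjoint.

\begin{lemma}\label{lem:penalty}
There is an explicit function $\phi$ on $[0,1]$, whose $C^2$ norm is bounded independently of $m$, with the following properties. If $s_1+s_2+s_3=1$ and $\Sigma=\sum_i\phi(s_i)$, then:
\begin{itemize}
\item[(a)] $\Sigma\ge0$;
\item[(b)] $\Sigma=0$ if there is an $a$ with $|s_i-s_{i,a}|\le\delta$ for all $i$;
\item[(c)] if $\Sigma<\delta^2$, then after reordering there is an $a$ with $s_i\in J_{i,a}$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(c_1,c_2,c_3)=(0.1,0.3,0.6)$, and let
\[
q_1(s)=2(s-c_1)^2,\qquad q_2(s)=2(s-c_2)^2,\qquad q_3(s)=-(s-c_3)^2.
\]
When $s_1+s_2+s_3=1$, we have
\begin{equation}\label{eq:square}
\textstyle\sum_iq_i(s_i)=\bigl((s_1-c_1)-(s_2-c_2)\bigr)^2 .
\end{equation}
Put $\phi_0(s)=1+\sum_i\chi(100(s-c_i))\,(q_i(s)-1)$. Then $\phi_0\ge-0.0004$ everywhere, and $\phi_0\ge q_i$ within $0.02$ of $c_i$.

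We claim that $\sum_i\phi_0(s_i)\ge0$. If some $s_j$ is more than $0.02$ from every $c_i$, then $\phi_0(s_j)=1$ and the claim holds. Otherwise there is exactly one $s_j$ near each $c_i$, because every other sum of three $c_i$'s differs from $1$ by at least $0.1$. The claim then follows from~\eqref{eq:square}.

Let $\ell_{i,a}$ be the tangent to $q_i$ at $s_{i,a}$. For fixed $a$, the three tangents have the same slope $40a\delta$, and their values at the points of tangency sum to zero. Hence $\sum_i\ell_{i,a}(s_i)=0$ whenever $\sum_is_i=1$. On $J_{i,a}$ we have $\phi_0=q_i$ and $|q_i-\ell_{i,a}|\le8\delta^2$. Define
\[
\phi(s)=\phi_0(s)+20\delta^2+\sum_{i,a}\chi\Bigl(\frac{s-s_{i,a}}\delta\Bigr)\bigl(\ell_{i,a}(s)-\phi_0(s)-20\delta^2\bigr).
\]
On $J_{i,a}$ the last factor is $O(\delta^2)$, its derivative is $O(\delta)$, and its second derivative is $O(1)$. So the $C^2$ norm of $\phi$ is bounded. Moreover, $\phi\ge\phi_0-8\delta^2$ everywhere, and $\phi\ge\ell_{i,a}$ on $J_{i,a}$, with equality within $\delta$ of $s_{i,a}$. This gives (b).

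If some $s_j$ lies in none of the intervals, then $\Sigma\ge20\delta^2-16\delta^2>\delta^2$. Otherwise, reorder so that $s_i\in J_{i,a_i}$. If $a_1\ne a_2$, then~\eqref{eq:square} gives $\Sigma\ge36\delta^2-24\delta^2>\delta^2$. If $a_1=a_2=a$, then $s_3$ is within $4\delta$ of $s_{3,a}$. In that case $a_3=a$ and $\Sigma\ge\sum_i\ell_{i,a}(s_i)=0$. This proves (a) and (c).
\end{proof}

Let $R_a$ be a rotation whose third row is $(\sqrt{s_{1,a}},\sqrt{s_{2,a}},\sqrt{s_{3,a}})$. Let $R_{a,b}$ be $R_a$ followed by the rotation through the angle $10b\delta$ about $e_3$. Let $U_{i,a,b}$ be the set of unit vectors within $\delta/2$ of $\pm R_{a,b}e_i$. The centers of these caps are at least $5\delta$ apart, and $|s(u)-s_{i,a}|\le\delta$ on $U_{i,a,b}$.

For $\{i,j,k\}=\{1,2,3\}$ and $\theta=10(b-b')\delta$, we have
\[
R_{a,b}e_i\cdot R_{a,b'}e_j=\sqrt{s_{i,a}s_{j,a}}\,(1-\cos\theta)\pm\sqrt{s_{k,a}}\,\sin\theta .
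\]
Since $|\theta|\le10\nu$ and $s_{k,a}\ge0.1$, this has absolute value at least $|\theta|/4$. Hence
\begin{equation}\label{eq:isolate}
\text{if $i\ne j$ and $b\ne b'$, no vector of $U_{i,a,b}$ is orthogonal to a vector of $U_{j,a,b'}$.}
\end{equation}

Next we encode the edges. Let $\Delta=\delta/(10m)$, so that $(m\Delta)^2=\nu\Delta/10$. Name the vertices of each graph $\Delta,2\Delta,\dots,m\Delta$. For each ordered pair $(x,y)$ of adjacent vertices of $G_{a,b}$, place \emph{marks} at the six points
\[
\pm R_{a,b}(1,x,y),\qquad\pm R_{a,b}(-x,1,y),\qquad\pm R_{a,b}(-x,-y,1).
\]
Distinct marks are at least $\Delta$ apart. Every unit vector within $\Delta/5$ of one of these marks lies in $U_{1,a,b}$, $U_{2,a,b}$ or $U_{3,a,b}$, respectively. On the unit sphere define
\[
\beta(u)=\sum_{\text{marks }p}\chi(10|u-p|/\Delta),\qquad\Phi(u)=\phi(s(u))-\Delta^2\beta(u).
\]
Then $0\le\beta\le1$, the function $\Phi$ is even, and its $C^2$ norm is bounded independently of $m$.

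\begin{lemma}\label{lem:gap}
If some $G_{a,b}$ has a triangle, then $\sum_i\Phi(u_i)=-3\Delta^2$ for some orthonormal frame. Otherwise $\sum_i\Phi(u_i)\ge-2\Delta^2$ for every orthonormal frame.
\end{lemma}

\begin{proof}
Let $xyz$ be a triangle of $G_{a,b}$. Let $X$ be the skew-symmetric matrix for which $I+X$ has columns $(1,x,y)$, $(-x,1,z)$ and $(-y,-z,1)$. The columns $u_i$ of the rotation $R_{a,b}\exp X$ are within $O((m\Delta)^2)\le\Delta/10$ of marks. So $\beta(u_i)=1$ and $u_i\in U_{i,a,b}$. Lemma~\ref{lem:penalty}(b) gives the first claim.

Conversely, suppose that $\sum_i\Phi(u_i)<-2\Delta^2$. By Lemma~\ref{lem:penalty}(a), all three values $\beta(u_i)$ are positive. Also $\sum_i\phi(s(u_i))<\Delta^2\le\delta^2$. By Lemma~\ref{lem:penalty}(c) and~\eqref{eq:isolate}, after reordering there is a single pair $(a,b)$ with $u_i\in U_{i,a,b}$ for all $i$.

Up to sign, the vectors $R_{a,b}^{-1}u_i$ are then within $\Delta/5$ of points $(1,x,y)$, $(-x',1,z)$ and $(-y',-z',1)$, where $xy$, $x'z$ and $y'z'$ are edges of $G_{a,b}$. The pairwise inner products of these points are
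\[
x-x'+yz,\qquad y-y'-xz',\qquad z-z'+x'y'.
\]
Each has absolute value less than $\Delta/2$, and the quadratic terms are at most $\nu\Delta/10$. So $x=x'$, $y=y'$ and $z=z'$, and $xyz$ is a triangle.
\end{proof}

\begin{theorem}\label{thm:lower}
Given $m^2$ graphs on $m$ vertices each, one can construct in $\Ot(m^4)$ time a set $S\subset\R^3$ of $O(m^4)$ points with $O(\log m)$-bit coordinates and a number $\eps=\Theta(m^{-4})$, such that any $(1+\eps)$-approximation of $\Vol(\Bopt(S))$ reveals whether one of the graphs has a triangle.
\end{theorem}

\begin{proof}
For a small constant $\eta>0$, let $H(v)=|v|\exp(\eta\,\Phi(v/|v|))$. At a unit vector $v$, the Hessian of $H$ annihilates $v$ by homogeneity, and on $v^\perp$ it equals $I+O(\eta)$. So $H$ is convex. Since $H(v)=v\cdot\nabla H(v)$, for all unit vectors $u$ and $v$ we have
\[
H(u)-O(|u-v|^2)\le u\cdot\nabla H(v)\le H(u).
\]
Let $S$ consist of the points $\pm\nabla H(v)$, where $v$ ranges over a $\zeta\Delta$-net of the sphere. If the constant $\zeta$ is small enough, then
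\[
2H(u)\,e^{-\eta\Delta^2/12}\le h_S(u)\le2H(u)
\]
for all unit vectors $u$. The set $S$ has $O(\Delta^{-2})=O(m^4)$ points. Each point depends on at most one mark, which can be located by rounding.

By Lemma~\ref{lem:gap}, $\log(\Vol(\Bopt(S))/8)$ is at most $-3\eta\Delta^2$ if there is a triangle, and at least $-\frac94\eta\Delta^2$ otherwise. Take $\eps=\eta\Delta^2/4$. A gap of $\eta\Delta^2/2$ remains, which allows the coordinates to be rounded to $O(\log m)$ bits.
\end{proof}

The combinatorial Boolean matrix multiplication conjecture states that no combinatorial algorithm detects triangles in $N$-vertex graphs in $O(N^{3-\alpha})$ time for a constant $\alpha>0$; see~\cite{VW18}. The term ``combinatorial'' is informal, and it excludes fast matrix multiplication; see~\cite{CIMY26} for a recent discussion. Our reduction and the algorithm of Theorem~\ref{thm:simple} are combinatorial in this sense.

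\begin{corollary}
An $O(n+1/\eps^c)$-time algorithm for our problem, with $c\ge1$, yields triangle detection in $N$-vertex graphs in $\Ot(N^{12c/5})$ time in the same model. Under the conjecture above, no combinatorial algorithm achieves $c<5/4$.
\end{corollary}

\begin{proof}
Split the vertices into $O(N/m)$ groups of size at most $m/3$. Every triangle lies in the union of three groups. For a suitable $m=\Theta(N^{3/5})$ there are at most $m^2$ such unions. Theorem~\ref{thm:lower} tests all of them in $\Ot(m^{4c})$ time.
\end{proof}

Theorem~\ref{thm:lower} also says something about unrestricted algorithms. An exponent $1\le c<(2+\omega)/4$ would test a batch of $m^2$ unrelated graphs for a triangle in less than the $m^\omega$ time per graph that matrix multiplication needs. The exponent $c=1$ would do so in nearly linear time, which we do not know how to achieve unless $\omega=2$.

\section{Conclusion}\label{sec:concl}

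We have lowered the exponent of $1/\eps$ for the approximate minimum-volume bounding box from $3$ to $3/2$ by elementary means, up to logarithmic factors, and to $1.474$ by fast matrix multiplication. Neither algorithm has been implemented, and the second is of theoretical interest only. The optimal exponent remains unknown. Two questions stand out:
\begin{itemize}
\item Under the conjecture above, the best exponent for combinatorial algorithms lies between $5/4$ and $3/2$. What is it?
\item Lemma~\ref{lem:flat} separates the variables on blocks of side about $\eps^{1/3}$, while the lower bound uses blocks of side about $\eps^{1/4}$. Can an algorithm use the larger blocks?
\end{itemize}

\end{document}
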